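\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,microtype,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cz}{\check z}
\newcommand{\cp}{\check p}
\newcommand{\dW}{d_{\mathrm W}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Log}{Log}

\title{Glauber Dynamics for the Hard-Core Model:\\
Rapid Mixing up to $\ee^2$ Times Shearer's Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
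Let $G$ be any $n$-vertex graph with arbitrary vertex activities $\lambda$.
We show that if the polynomial $t\mapsto Z_G(t\lambda)$ has no zero in the interval $[-(1+\delta)\ee^{-2},0]$,
then the Glauber dynamics for the hard-core model at $\lambda$ has spectral gap $\Omega_\delta(1/n)$.
Thus, on every graph, rapid mixing persists $\ee^2\approx7.39$ times farther than the cluster expansion converges.
The constant $\ee^2$ is optimal, and no degree bound is needed.
We also prove zero-freeness in this range, and extend the spectral gap to all repulsive pair interactions, discrete or continuous.
The proof bounds the cost of a recursive coupling by a potential that combines the partition functions at positive and negative activities.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{hard-core model} on a graph $G=(V,E)$ with activities $\lambda\in(0,\infty)^V$ selects an independent set $I$ with probability proportional to $\prod_{v\in I}\lambda_v$.
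The normalizing constant is the independence polynomial $Z_G(\lambda)$.
Its worst-case complexity in terms of the maximum degree $\Delta$ is settled.
Sampling is easy below $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta\sim\ee/\Delta$~\cite{Wei06,CFYZ21} and hard above it~\cite{SS14,GSV16}.

This threshold also constrains algorithms for other models.
Jerrum's conjecture~\cite{Jer95} predicts that the Glauber dynamics for proper $q$-colorings mixes rapidly for $q\ge\Delta+2$.
Yang~\cite{Yan26} recently reached $q\ge(1+1/\ee+\gamma)\Delta$ for large $\Delta$, by reducing the problem to a degree-independent spectral gap for hard-core models on the same graph.
The term $1/\ee$ enters because these models are analyzed through $\lambda_c(\Delta)$, which treats every graph as a tree.
One would therefore like a threshold that belongs to the given graph and activities.

On the negative axis there is such a threshold, and it is exact.
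The first zero of $t\mapsto Z_G(-t\lambda)$ is \emph{Shearer's threshold}.
It is both the limit of the Lov\'asz local lemma for the dependency graph $G$ and the radius of convergence of the cluster expansion of $\log Z_G(t\lambda)$~\cite{She85,SS05}.

\begin{question*}
What is the largest constant $C$ such that every hard-core model mixes rapidly up to $C$ times its own Shearer threshold?
\end{question*}

We show that the answer is $\ee^2$. For $\delta\in(0,1]$, our only assumption is
\begin{equation}\label{eq:assume}
  Z_G(-t\lambda)\ne0\qquad\text{for all }0\le t\le(1+\delta)\,\ee^{-2}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1]$ there is $\kappa_\delta>0$ with the following property.
If an $n$-vertex graph $G$ and activities $\lambda$ satisfy \eqref{eq:assume},
then the Glauber dynamics $P$ for the hard-core model has spectral gap at least $\kappa_\delta/n$.
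Consequently, with $\lambda_0\defeq\min\{1,\min_v\lambda_v\}$, for every $\varepsilon\in(0,1)$,
\[
  t_{\mathrm{mix}}(P,\varepsilon)\le\Bigl\lceil\frac n{\kappa_\delta}\Bigl(n\log\frac9{\lambda_0}+\log\frac1\varepsilon\Bigr)\Bigr\rceil .
\]
\end{theorem}

The proof gives $\kappa_\delta=\exp(-O(\delta^{-1}\log^2(2/\delta)))$, whatever the degrees and the activities.

The constant $\ee^2$ cannot be increased.
Every graph of maximum degree $\Delta$ has Shearer threshold at least $\lambda_*(\Delta)=(\Delta-1)^{\Delta-1}/\Delta^\Delta$ for uniform activities~\cite{She85}, and
\[
  \frac{\lambda_c(\Delta)}{\lambda_*(\Delta)}=\Bigl(\frac\Delta{\Delta-2}\Bigr)^{\Delta}\longrightarrow\ee^2 .
\]
A larger constant would thus cover activities just above $\lambda_c(\Delta)$ for some $\Delta$.
There the dynamics is exponentially slow on random bipartite regular graphs~\cite{MWW09}, and no FPRAS exists unless $\mathrm{NP}=\mathrm{RP}$~\cite{SS14,GSV16}.

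The same assumption keeps complex zeros away from the positive axis.

\begin{theorem}\label{thm:zeros}
Under \eqref{eq:assume}, there is $\varepsilon_0>0$, depending only on $\delta$ and $\min_v\lambda_v$, such that
\[
  Z_G\bigl((\lambda'_v\ee^{\zeta_v})_{v\in V}\bigr)\ne0
  \qquad\text{whenever }0\le\lambda'_v\le\lambda_v\text{ and }\zeta_v\in\mathbb C,\ |\zeta_v|\le\varepsilon_0\text{ for all }v.
\]
If $G$ is vertex-transitive and $\lambda$ is constant, then $\varepsilon_0$ can be taken to depend only on $\delta$.
For fixed $\Delta$, $\delta$, and a fixed uniform activity $\lambda$, there is a deterministic FPTAS for $Z_G(\lambda)$ on the graphs of maximum degree at most $\Delta$ that satisfy \eqref{eq:assume}.
\end{theorem}

Because Theorem~\ref{thm:main} involves no parameter of the graph, it passes to soft interactions and to the continuum.
Let $(\mathbb X,m)$ be a finite measure space, and let $b\colon\mathbb X^2\to[0,1]$ be symmetric and measurable. Put
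\begin{equation}\label{eq:gas}
  Z(t)\defeq\sum_{k\ge0}\frac{t^k}{k!}\int_{\mathbb X^k}\prod_{i<j}b(y_i,y_j)\,\mathrm dm^{\otimes k}(y).
\end{equation}
The associated \emph{repulsive gas} is the random finite multiset $\Gamma=\{y_1,\dots,y_k\}$ whose law is given by the terms of $Z(1)$, normalized.

\begin{theorem}\label{thm:gas}
For every $\delta\in(0,1]$ there is $C_\delta<\infty$ such that, if \eqref{eq:gas} has no zero in $[-(1+\delta)\ee^{-2},0]$,
then every bounded measurable $f$ satisfies
\[
  \Var f(\Gamma)\le C_\delta\,\E\sum_{y\in\Gamma}\bigl(f(\Gamma)-f(\Gamma-y)\bigr)^2 .
\]
That is, the spatial birth--death dynamics with unit death rate has spectral gap at least $1/C_\delta$.
\end{theorem}

Every sufficient condition for convergence of the cluster expansion now yields a mixing condition that is larger by the factor $\ee^2$.
For instance, Fern\'andez and Procacci~\cite{FP07} proved that $Z_G$ has no zero in the polydisc with radii $a_v/Z_{G[N[v]]}(a)$, for any $a\in(0,\infty)^V$,
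where $N[v]$ is the closed neighborhood of $v$.
So Theorems~\ref{thm:main} and~\ref{thm:zeros} apply whenever
\begin{equation}\label{eq:FP}
  (1+\delta)\lambda_v\le\ee^2\,\frac{a_v}{Z_{G[N[v]]}(a)}\qquad\text{for all }v\in V.
\end{equation}
This recovers $\lambda<\ee/(\Delta+1)$ on all graphs, and it improves as the neighborhoods acquire edges.
If every vertex lies in a clique of size at least $(\Delta+1)/2$, then $a_v=2y/(\Delta+1)$ gives $Z_{G[N[v]]}(a)\le(1+y)\ee^y$,
and $y=0.618$ covers $\lambda\le3.04/(\Delta+1)$.

These results fall short of the goal that motivated them:
we do not prove Jerrum's conjecture, and we prove no new bound on the number of colors.
They strengthen the hard-core input of~\cite{Yan26}, and this alone cannot suffice.
The activities there are only bounded by $1/(q-\Delta-1)$, while a clique on $\Delta+1$ vertices satisfies \eqref{eq:assume} only for $\lambda<\ee^2/(\Delta+1)$.

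\subsection*{Related work}

\paragraph{Criteria beyond the maximum degree}
Weitz's theorem has been refined by replacing $\Delta$ with the connective constant~\cite{SSSY17}; see~\cite{CSS26} for zero-freeness.
Other criteria use the largest adjacency eigenvalue~\cite{Hay06} or the least one~\cite{CCCYZ25,GJMPPS26}.
Condition \eqref{eq:assume} is of a different kind, and we do not claim that it dominates these criteria.
It depends only on the polynomial $t\mapsto Z_G(t\lambda)$, so it is unchanged by any re-encoding of the model that preserves the partition function.
We use this invariance to prove Theorem~\ref{thm:gas}.

\paragraph{The negative axis}
Scott and Sokal~\cite{SS05} identified Shearer's region with the zero-free polydiscs of $Z_G$.
Approximation algorithms inside this region are due to Harvey, Srivastava, and Vondr\'ak~\cite{HSV18} and to Patel and Regts~\cite{PR17}.
Zero-freeness up to $\lambda_c(\Delta)$ was proved by Peters and Regts~\cite{PR19}.

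The closest precedent for our results is the work of Michelen and Perkins~\cite{MP23}.
For a translation-invariant repulsive gas with temperedness constant $C_\phi$, they proved uniqueness and analyticity for activities below $\ee/C_\phi$.
This is $\ee^2$ times the classical \emph{lower bound} $1/(\ee C_\phi)$ on the radius of convergence.
The radius itself can be as large as $1/C_\phi$~\cite{Pen63}, so their theorem guarantees a factor of $\ee$ over the true radius.
To our knowledge, no larger universal factor was known.

\paragraph{Origins of the method}
Recursions that delete a vertex together with its neighbors inside a distinguished set appear in the work of Chudnovsky and Seymour~\cite{CS07} and of Bencs~\cite{Ben18}.
Bounding covariances by recursive couplings follows Chen and Zhang~\cite{CZ23}.
Our passage from covariances to a spectral gap is the field dynamics of Chen, Feng, Yin, and Zhang~\cite{CFYZ21}, in the localization form of Chen and Eldan~\cite{CE22}.
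That real contraction estimates extend to complex neighborhoods is a familiar principle~\cite{PR19,SS26}.
The random discretization in Section~\ref{sec:gas} follows the idea of Friedrich, G\"obel, Katzmann, Krejca, and Pappik~\cite{FGKKP22}.
What we believe to be new is the potential of Lemma~\ref{lem:step}, together with the use of Lemma~\ref{lem:weights} to remove all dependence on the degrees.

\section{Overview of the proof}

For vertex sets $W$ and $U$, let $Z_W$ be the independence polynomial of $G[W]$.
Let $x$ be slightly larger than $\ee^{-2}\lambda$. We compare the two ratios
\[
  z(W,U)=\frac{Z_W(\lambda)}{Z_{W\setminus U}(\lambda)},\qquad
  \cz(W,U)=\frac{Z_{W\setminus U}(-x)}{Z_W(-x)}.
\]
The first is the inverse probability that $U$ is empty. The second is its counterpart on the negative axis. Both are at least $1$.

\paragraph{The potential.}
We bound the cost of coupling the hard-core models on $W$ and on $W\setminus U$ by a multiple of $\log z+\log\cz$.
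Suppose that a vertex $u\in U$ is occupied, which happens with some probability $p$.
Removing it creates a new coupling problem at the neighbors of $u$, whose potential is large when these neighbors are likely to be occupied.
But in that case $p$ is small.
Concavity of the logarithm turns this trade-off into an exact inequality, with remainder
\[
  p\log\frac{\lambda_u}{x_u}+2\log(1-p).
\]
Since $\log(1-p)\le-p$, the remainder is negative when $\lambda_u<\ee^2x_u$.
This is where the constant comes from. See Lemma~\ref{lem:step}.

\paragraph{Removing the degrees.}
The coupling bounds the total influence of a vertex $v$ by $O_\delta(1+c_v)$, where $c_v=\log\cz(V,N[v])$.
On irregular graphs $c_v$ is unbounded, so this does not give spectral independence with a uniform constant.
However, a differential inequality along the negative axis shows that the adjacency matrix weighted by $x_v\ee^{c_v}$ has spectral radius $O_\delta(1)$; see Lemma~\ref{lem:weights}.
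In this sense, the vertices with large $c_v$ already have very small activity.

\paragraph{Completing the proof.}
We reveal occupied vertices at random, using vertex-dependent rates that vanish when $c_v$ is large.
Only vertices of bounded influence are revealed, so a constant fraction of the variance survives.
The activities that remain satisfy a weighted Dobrushin condition, which gives a constant spectral gap.
Section~\ref{sec:reduction} states these estimates and deduces Theorem~\ref{thm:main}, and Sections~\ref{sec:potential}--\ref{sec:thin} prove them.

\section{Preliminaries}\label{sec:prelim}

\subsection{The hard-core model and its dynamics}

We write $N(v)$ for the set of neighbors of $v$, $N[v]=N(v)\cup\{v\}$, and $N[R]=\bigcup_{v\in R}N[v]$.
We abbreviate $I\cup\{v\}$ and $I\setminus\{v\}$ to $I+v$ and $I-v$.
For $u\in W$ and any complex activities $y$,
\begin{equation}\label{eq:delete}
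  Z_W(y)=Z_{W-u}(y)+y_uZ_{W\setminus N[u]}(y).
\end{equation}

Let $\nu$ be the hard-core model on $G$ with activities $\lambda$, and let $X_v\defeq\one\{v\in I\}$.
A \emph{submodel} is the hard-core model on an induced subgraph $G[W]$ with activities $0<\lambda'\le\lambda$.
For any hard-core model, define
\[
  \cE(f)\defeq\sum_v\E\bigl[X_v\,(f(I)-f(I-v))^2\bigr].
\]
This is the Dirichlet form of the reversible continuous-time chain that deletes each occupied vertex at rate $1$
and inserts each addable vertex at a rate equal to its activity.
Here $v$ is \emph{addable} to $I$ if $I\cap N[v]=\varnothing$.

A step of the Glauber dynamics $P$ resamples $X_v$, for a uniformly random $v$, from its conditional distribution. Hence
\begin{equation}\label{eq:heatbath}
  \langle f,(\mathrm{Id}-P)f\rangle_\nu=\frac1n\sum_v\frac1{1+\lambda_v}\,\E\bigl[X_v\,(f(I)-f(I-v))^2\bigr].
\end{equation}
The chain $P$ is irreducible and has no negative eigenvalues, so by~\cite[Chapter~12]{LP17},
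\begin{equation}\label{eq:mixing}
  t_{\mathrm{mix}}(P,\varepsilon)\le\Bigl\lceil\frac1{\gap(P)}\log\frac1{\varepsilon\min_I\nu(I)}\Bigr\rceil.
\end{equation}

For two distributions on subsets of $V$, let $\dW$ be the minimum of $\E|I\triangle J|$ over their couplings $(I,J)$.
It is a metric and is convex in each argument.

\subsection{Shearer's region}

Let $\cS\defeq\{x\in[0,\infty)^V: Z_W(-x)>0\text{ for all }W\subseteq V\}$. For $x\in\cS$ and $W,U\subseteq V$, set
\[
  \cz_x(W,U)\defeq\frac{Z_{W\setminus U}(-x)}{Z_W(-x)}.
\]
The following facts are standard~\cite{SS05}; we include the short proof.

\begin{lemma}\label{lem:shearer}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x\in\cS$ and $0\le y\le x$, then $y\in\cS$.
The ratio $\cz_x(W,U)$ is nondecreasing in each of $x$, $W$, and $U$, and $\log\cz_x(W,U)\ge\sum_{u\in U\cap W}x_u$.
\item If $x\ge0$ and $Z_V(-tx)\ne0$ for all $t\in[0,1]$, then $x\in\cS$.
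\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by induction on $|W|$ that $Z_W(-y)>0$ and that, for $u\in W$,
\begin{equation}\label{eq:single}
  1\le(1-y_u)^{-1}\le\cz_y(W,\{u\})\le\cz_x(W,\{u\}).
\end{equation}
By \eqref{eq:delete},
\[
  Z_W(-y)/Z_{W-u}(-y)=1-y_u\,\cz_y(W-u,N(u)).
\]
The ratio $\cz_y(W-u,N(u))$ telescopes into single-vertex ratios on proper subsets of $W$, so it lies between $1$ and $\cz_x(W-u,N(u))$.
The display therefore lies between $1/\cz_x(W,\{u\})>0$ and $1-y_u$, which completes the induction.

Telescoping \eqref{eq:single} over $U\cap W$ gives the lower bound and the monotonicity in $x$ and $U$.
Monotonicity in $W$ follows because deleting a vertex has the same effect as setting its activity to zero.

(b) Otherwise there is a first $t_0\in(0,1]$ with $Z_W(-t_0x)=0$ for some $W$.
For $t<t_0$, part (a) gives $0<Z_V(-tx)\le Z_W(-tx)$. Letting $t\uparrow t_0$ yields $Z_V(-t_0x)=0$, a contradiction.
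\end{proof}

Until the end of Section~\ref{sec:thin}, we assume \eqref{eq:assume} and fix
\begin{equation}\label{eq:notation}
  \eta\defeq\tfrac12\log(1+\delta),\quad
  x\defeq\ee^{\eta-2}\lambda,\quad
  \cz\defeq\cz_x,\quad
  c_v\defeq\log\cz(V,N[v]),\quad
  \cp_v\defeq x_v\ee^{c_v}.
\end{equation}
By Lemma~\ref{lem:shearer}, both $\ee^\eta x=(1+\delta)\ee^{-2}\lambda$ and $x$ belong to $\cS$.
In particular, $c_v\ge0$ and $\lambda_v<\ee^2$ for every $v$.

\section{Four estimates: Proof of Theorem~\ref{thm:main}}\label{sec:reduction}

The first estimate is the main one. It controls the covariances at positive activity by the quantities $c_v$ from the negative axis.

\begin{lemma}\label{lem:cov}
In every submodel on $G[W]$, with marginals $p_v=\E X_v$, every $\beta\in\mathbb R^W$ satisfies
\[
  \Var\Bigl(\sum_{v\in W}\beta_vX_v\Bigr)\le\sum_{v\in W}\Bigl(1+\frac{9c_v}\eta\Bigr)p_v\beta_v^2 .
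\]
\end{lemma}

The second estimate is what compensates for large values of $c_v$.

\begin{lemma}\label{lem:weights}
There is $h\in(0,\infty)^V$ such that $\sum_{w\in N[v]}\cp_wh_w\le h_v/\eta$ for every $v\in V$.
\end{lemma}

The last two estimates reduce the activities and then treat small activities directly.

\begin{lemma}\label{lem:thin}
Let $s\in[0,\infty)^V$ and $K\ge\max_v s_v(1+9c_v/\eta)$.
Suppose that $\Var f\le2\cE(f)$ for all $f$, in every submodel with activities $\lambda_v\ee^{-s_v}$.
Then $\Var f\le2\ee^K\cE(f)$ for all $f$ under $\nu$.
\end{lemma}

\begin{lemma}\label{lem:low}
Consider a hard-core model with activities $\lambda'$.
If some positive vector $h$ satisfies $\sum_{w\in N[v]}\lambda'_wh_w\le h_v/2$ for all $v$, then $\Var f\le2\cE(f)$ for all $f$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell\defeq\log(2\ee^2/\eta)$ and $s_v\defeq\max\{\ell-c_v,0\}$. Then
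\[
  \lambda_v\ee^{-s_v}\le\ee^2x_v\,\ee^{c_v-\ell}=\frac\eta2\,\cp_v .
\]
By Lemma~\ref{lem:weights}, the activities $\lambda_v\ee^{-s_v}$ satisfy the hypothesis of Lemma~\ref{lem:low} on every induced subgraph.
Moreover, $s_v\le\ell$ and $s_vc_v\le\ell^2/4$.
So Lemma~\ref{lem:thin} applies with $K\defeq\ell+9\ell^2/(4\eta)$, and gives
\begin{equation}\label{eq:poincare}
  \Var f\le C_\delta\,\cE(f),\qquad C_\delta\defeq2\ee^K .
\end{equation}
Since $1+\lambda_v<9$, equation \eqref{eq:heatbath} yields $\gap(P)\ge\kappa_\delta/n$ with $\kappa_\delta\defeq1/(9C_\delta)$.
Finally, $Z_G(\lambda)\le9^n$ implies $\min_I\nu(I)\ge(\lambda_0/9)^n$, and \eqref{eq:mixing} gives the mixing time.
\end{proof}

\section{Comparing the two axes}\label{sec:potential}

Fix activities $0<\lambda'\le\lambda$, and let $\nu_W$ be the submodel on $G[W]$ with these activities. Define
\[
  z(W,U)\defeq\frac{Z_W(\lambda')}{Z_{W\setminus U}(\lambda')},\qquad
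  \Phi(W,U)\defeq\log z(W,U)+\log\cz(W,U).
\]
We have $0\le\log z(W,U)\le\sum_{u\in U\cap W}\lambda_u$, and this sum is at most $\ee^2\log\cz(W,U)$ by Lemma~\ref{lem:shearer}(a).
By the monotonicity in the same lemma,
\begin{equation}\label{eq:Phi-bound}
  0\le\Phi(W,U)\le(1+\ee^2)\log\cz(W,U)\le9c_v\qquad\text{whenever }U\subseteq N[v].
\end{equation}

\subsection{The one-step inequality}

Given $W$, $U$, and a vertex $u\in U\cap W$, set
\[
  W_0\defeq W-u,\qquad W_1\defeq W\setminus(N[u]\cap U),\qquad p\defeq\nu_W(u\in I)\in(0,1).
\]
These sets satisfy
\begin{equation}\label{eq:sets}
  W_1\subseteq W_0\subsetneq W,\qquad W_1\setminus U=W_0\setminus U=W\setminus U,\qquad W_1\setminus N(u)=W\setminus N[u].
\end{equation}

\begin{lemma}\label{lem:step}
For all $W,U\subseteq V$ and $u\in U\cap W$,
\[
  (1-p)\,\Phi(W_0,U)+p\,\bigl(\eta+\Phi(W_1,U)+\Phi(W_1,N(u))\bigr)\le\Phi(W,U).
\]
\end{lemma}

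\begin{proof}
Write $z,z_0,z_1,z_*$ for the values of $z(\cdot,\cdot)$ at the pairs
\[
  (W,U),\qquad(W_0,U),\qquad(W_1,U),\qquad(W_1,N(u)),
\]
and define $\cz,\cz_0,\cz_1,\cz_*$ in the same way.

We start on the positive axis. Dividing \eqref{eq:delete} by $Z_{W\setminus U}$ and using \eqref{eq:sets}, we obtain
\begin{equation}\label{eq:pos}
  z=z_0+\lambda'_u\frac{z_1}{z_*},\qquad z_0=(1-p)z,\qquad \lambda'_u\frac{z_1}{z_*}=pz .
\end{equation}
Also $z_1\le z_0$, because $W_1\subseteq W_0$ and the two ratios have the same denominator.
Together with $\lambda'_u\le\ee^{2-\eta}x_u$, this gives
\begin{align}
  \log\frac p{x_u}&\le2-\eta+\log(1-p)-\log z_*,\label{eq:A}\\
  (1-p)\log z_0+p\log z_1&\le\log z+\log(1-p).\label{eq:B}
\end{align}

On the negative axis, the same division gives $1/\cz=1/\cz_0-x_u\cz_*/\cz_1$.
Since $\cz\ge\cz_0\ge\cz_1$ by Lemma~\ref{lem:shearer}(a),
\[
  \cz=\cz_0+x_u\cz_*\,\frac{\cz\,\cz_0}{\cz_1}\ge\cz_0+x_u\cz_1\cz_* .
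\]
We average the two terms on the right with the weights $1-p$ and $p$ from the positive axis. By concavity of the logarithm,
\[
  (1-p)\log\frac{\cz_0}{1-p}+p\log\frac{x_u\cz_1\cz_*}{p}\le\log\cz .
\]
Substituting \eqref{eq:A} turns this into
\[
  (1-p)\log\cz_0+p\,\bigl(\eta+\log\cz_1+\log\cz_*+\log z_*\bigr)\le\log\cz+2p+\log(1-p).
\]
Adding \eqref{eq:B}, we find that the left side of the lemma is at most
\[
  \Phi(W,U)+2\bigl(p+\log(1-p)\bigr)\le\Phi(W,U).\qedhere
\]
\end{proof}

\subsection{The coupling: Proof of Lemma~\ref{lem:cov}}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Let $T(W,U)\defeq\dW(\nu_W,\nu_{W\setminus U})$. We claim that
\begin{equation}\label{eq:T}
  T(W,U)\le\Phi(W,U)/\eta\qquad\text{for all }W,U\subseteq V,
\end{equation}
and we argue by induction on $|W|$. Both sides vanish if $U\cap W=\varnothing$, so let $u\in U\cap W$.

With probability $1-p$, the vertex $u$ is unoccupied, and the conditional law is $\nu_{W_0}$.
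Otherwise, deleting $u$ costs $1$ and leaves a sample from $\nu_{W\setminus N[u]}$.
We transport this law first to $\nu_{W_1}$ and then to $\nu_{W\setminus U}$.
By \eqref{eq:sets}, convexity, and the triangle inequality,
\[
  T(W,U)\le(1-p)\,T(W_0,U)+p\,\bigl(1+T(W_1,N(u))+T(W_1,U)\bigr).
\]
The induction hypothesis and Lemma~\ref{lem:step} now give \eqref{eq:T}.

For $v\in W$, the law $\nu_W(\cdot\mid v\in I)$ is obtained by adding $v$ to a sample from $\nu_{W\setminus N[v]}$.
Hence, by \eqref{eq:T} and \eqref{eq:Phi-bound},
\begin{align*}
  \sum_{w\in W}|\Cov(X_v,X_w)|
  &=p_v\sum_{w\in W}\bigl|\nu_W(w\in I\mid v\in I)-\nu_W(w\in I)\bigr|\\
  &\le p_v\bigl(1+T(W,N[v])\bigr)\le p_v\Bigl(1+\frac{9c_v}\eta\Bigr).
\end{align*}
The lemma follows from $|\beta_v\beta_w|\le(\beta_v^2+\beta_w^2)/2$ and the symmetry of the covariance matrix.
\end{proof}

\subsection{Complex activities: Proof of Theorem~\ref{thm:zeros}}

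\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Deleting the vertices with $\lambda'_v=0$ only restricts the sets $W$ below, so we may assume $\lambda'>0$. Put
\[
  M\defeq\max_vc_v,\qquad\varepsilon_0\defeq\frac1{4(1+54M/\eta)^2},\qquad a\defeq\frac{2\varepsilon_0}\eta .
\]
Fix $\zeta$ with $|\zeta_v|\le\varepsilon_0$, and let $z_\zeta(W,U)$ be the ratio $z(W,U)$ evaluated at the activities $\lambda'\ee^\zeta$.
We prove by induction on $|W|$ that $Z_W(\lambda'\ee^\zeta)\ne0$ and that, for every $U$ contained in a closed neighborhood,
\begin{equation}\label{eq:complex}
  z_\zeta(W,U)=z(W,U)\,\ee^{D(W,U)}\quad\text{for some }D(W,U)\in\mathbb C\text{ with }|D(W,U)|\le a\,\Phi(W,U).
\end{equation}
It suffices to prove \eqref{eq:complex} when $U\cap W\ne\varnothing$.
Indeed, the choice $U=\{u\}$ then shows that $Z_W(\lambda'\ee^\zeta)\ne0$, and $D=0$ works when $U\cap W=\varnothing$.

Let $u\in U\cap W$, and let $D_0,D_1,D_*$ be the values supplied by the induction hypothesis at $(W_0,U)$, $(W_1,U)$, and $(W_1,N(u))$.
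The first identity in \eqref{eq:pos} also holds for $z_\zeta$. Therefore
\[
  \frac{z_\zeta(W,U)}{z(W,U)}=(1-p)\ee^{D_0}+p\,\ee^{\zeta_u+D_1-D_*}=\ee^{D_0}(1+\omega),
\]
where $\omega\defeq p(\ee^Y-1)$ and $Y\defeq\zeta_u+D_1-D_*-D_0$. By \eqref{eq:Phi-bound},
\[
  |Y|\le\varepsilon_0+27aM=\sqrt{\varepsilon_0}/2\le1/4 .
\]
It follows that $|\ee^Y-1-Y|\le|Y|^2$ and $|\omega|\le\frac54p|Y|\le\frac12$, so $|\Log(1+\omega)-\omega|\le|\omega|^2$. Hence
\[
  |\Log(1+\omega)-pY|\le4p|Y|^2\le p\,\varepsilon_0 .
\]
Setting $D(W,U)\defeq D_0+\Log(1+\omega)$ and using $2\varepsilon_0=a\eta$, we get
\[
  |D(W,U)|\le(1-p)|D_0|+p\,\bigl(a\eta+|D_1|+|D_*|\bigr)\le a\,\Phi(W,U)
\]
by Lemma~\ref{lem:step}. This completes the induction.

Next we bound $M$. Keeping only the term $w=v$ in Lemma~\ref{lem:weights} gives $\cp_v\le1/\eta$, that is, $c_v\le\log(1/(\eta x_v))$.
Thus $M$ is bounded in terms of $\delta$ and $\min_v\lambda_v$.

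For the vertex-transitive case, \eqref{eq:delete} gives $\cz(W,\{w\})=1+x_w\cz(W,N[w])\le1+\cp_w$ for $w\in W$.
Telescoping over $N[v]$ yields $c_v\le\sum_{w\in N[v]}\cp_w$.
At a vertex $v$ that minimizes $h$, this sum is at most $1/\eta$ by Lemma~\ref{lem:weights}.
If all the $c_v$ are equal, then $M\le1/\eta$.

Finally, let $\lambda$ be uniform. Since $\ee^{-2}\lambda\in\cS$, the polynomial $Z_G$ has no zero in the disc of radius $\ee^{-2}\lambda$ about $0$~\cite[Theorem~2.10]{SS05}.
Together with the region above, this covers a complex neighborhood of $[0,\lambda]$ that depends only on $\delta$ and $\lambda$.
For any fixed $\Delta$ and any fixed neighborhood of $[0,\lambda]$, the method of Barvinok~\cite{Bar16} and Patel and Regts~\cite{PR17}
is an FPTAS for $Z_G(\lambda)$ on the graphs of maximum degree at most $\Delta$ that have no zero in that neighborhood.
\end{proof}

\section{A differential inequality: Proof of Lemma~\ref{lem:weights}}\label{sec:weights}

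\begin{proof}[Proof of Lemma~\ref{lem:weights}]
For $t\in[0,\eta]$ and $w\in W\subseteq V$, define
\[
  \cp^{\,W}_w(t)\defeq\ee^tx_w\,\cz_{\ee^tx}(W,N[w]),\qquad\cp_w(t)\defeq\cp^{\,V}_w(t).
\]
These are finite and positive because $\ee^tx\in\cS$, and $\cp_w(0)=\cp_w$. By \eqref{eq:delete},
\[
  -\frac{\mathrm d}{\mathrm dt}\log Z_W(-\ee^tx)=\sum_{w\in W}\cp^{\,W}_w(t).
\]
We apply this to $W=V$ and to $W=V\setminus N[v]$. Since $\cp^{\,W}_w(t)\le\cp_w(t)$ by Lemma~\ref{lem:shearer}(a),
\begin{equation}\label{eq:riccati}
  \frac{\mathrm d}{\mathrm dt}\log\cp_v(t)=1+\sum_{w\in V}\cp_w(t)-\sum_{w\notin N[v]}\cp^{\,V\setminus N[v]}_w(t)\ge\sum_{w\in N[v]}\cp_w(t).
\end{equation}

Now fix a connected component of $G$; all sums below range over its vertices.
Consider the symmetric irreducible matrix $B_{vw}\defeq\one\{w\in N[v]\}\sqrt{\cp_v\cp_w}$.
Let $\rho>0$ be its largest eigenvalue and $\varphi$ a positive unit eigenvector. Put
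\[
  r_v(t)\defeq\log\frac{\cp_v(t)}{\cp_v},\qquad g(t)\defeq\sum_v\varphi_v^2\,r_v(t).
\]
By \eqref{eq:riccati}, symmetrization in $v$ and $w$, and the AM--GM inequality,
\[
  g'(t)\ge\sum_v\sum_{w\in N[v]}\varphi_v^2\,\cp_w(t)
  \ge\sum_{v,w}\varphi_vB_{vw}\varphi_w\,\ee^{(r_v(t)+r_w(t))/2}.
\]
The numbers $\varphi_vB_{vw}\varphi_w/\rho$ form a probability distribution on pairs, and both of its marginals equal $(\varphi_v^2)_v$.
Jensen's inequality therefore gives $g'(t)\ge\rho\,\ee^{g(t)}$, or equivalently $(\ee^{-g})'\le-\rho$.
As $g(0)=0$, we conclude that $0<\ee^{-g(\eta)}\le1-\rho\eta$, so $\rho<1/\eta$.

The vector $h_v\defeq\varphi_v/\sqrt{\cp_v}$ satisfies $\sum_{w\in N[v]}\cp_wh_w=\rho h_v$.
Making this choice on every component proves the lemma.
\end{proof}

\section{From covariances to the spectral gap}\label{sec:thin}

\subsection{Reducing the activities: Proof of Lemma~\ref{lem:thin}}

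\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Sample $I\sim\nu$. Independently, give each vertex $v$ an exponential clock of rate $s_v$, which never rings if $s_v=0$.
Let $R_t$ be the set of vertices of $I$ whose clocks have rung by time $t$.
By Bayes' rule, conditionally on $(R_{t'})_{t'\le t}$, the set $I\setminus R_t$ is distributed as the submodel on $W_t\defeq V\setminus N[R_t]$ with activities $\lambda_v\ee^{-s_vt}$.
Write $\E_t$, $\Var_t$, and $\Cov_t$ for the corresponding conditional quantities, and let $p_{t,v}\defeq\E_tX_v$.

The process $\E_tf$ is a bounded martingale, and it is smooth between its finitely many jumps.
A vertex $v\in W_t$ enters $R_t$ at rate $s_vp_{t,v}$, and at that moment the martingale jumps by $\Cov_t(f,X_v)/p_{t,v}$.
Its quadratic variation is the sum of the squared jumps, so
\begin{equation}\label{eq:decay}
  \frac{\mathrm d}{\mathrm dt}\E[\Var_tf]=-\E[Q_t],\qquad
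  Q_t\defeq\sum_{v\in W_t}\frac{s_v\Cov_t(f,X_v)^2}{p_{t,v}}.
\end{equation}
Take $\beta_v\defeq s_v\Cov_t(f,X_v)/p_{t,v}$, so that $Q_t=\Cov_t(f,\sum_v\beta_vX_v)$.
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:cov},
\[
  Q_t^2\le\Var_tf\cdot\sum_{v\in W_t}\Bigl(1+\frac{9c_v}\eta\Bigr)p_{t,v}\beta_v^2\le\Var_tf\cdot KQ_t .
\]
Thus $Q_t\le K\Var_tf$, and integrating \eqref{eq:decay} gives $\Var f\le\ee^K\,\E[\Var_1f]$.

At time $1$, the hypothesis applies to the function $J\mapsto f(R_1\cup J)$. Hence
\[
  \E[\Var_1f]\le2\sum_v\E\bigl[\one\{v\in I\setminus R_1\}\,(f(I)-f(I-v))^2\bigr]\le2\cE(f).\qedhere
\]
\end{proof}

\subsection{Small activities: Proof of Lemma~\ref{lem:low}}

This is the usual weighted Dobrushin argument, applied to an eigenfunction.

\begin{proof}[Proof of Lemma~\ref{lem:low}]
The form $\cE$ belongs to the self-adjoint operator
\[
  (Lf)(I)\defeq\sum_{w\in I}\bigl(f(I)-f(I-w)\bigr)+\sum_{w\text{ addable to }I}\lambda'_w\bigl(f(I)-f(I+w)\bigr).
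\]
It suffices to show that $Lf=\theta f$ with $f$ nonconstant implies $\theta\ge1/2$.
For $v$ addable to $I$, let $g_v(I)\defeq f(I+v)-f(I)$. Subtracting $(Lf)(I)$ from $(Lf)(I+v)$ gives
\begin{align*}
  \theta g_v(I)=g_v(I)&+\sum_{w\in I}\bigl(g_v(I)-g_v(I-w)\bigr)
  +\sum_{w\text{ addable to }I+v}\lambda'_w\bigl(g_v(I)-g_v(I+w)\bigr)\\
  &+\sum_{\substack{w\in N[v]\\ w\text{ addable to }I}}\lambda'_w\,g_w(I).
\end{align*}
Choose $(v,I)$ to maximize $|g_v(I)|/h_v$, and rescale $f$ so that $g_v(I)=h_v$.
Then the first two sums are nonnegative, and the third is at least $-\sum_{w\in N[v]}\lambda'_wh_w\ge-h_v/2$.
Hence $\theta h_v\ge h_v/2$.
\end{proof}

\section{Repulsive gases: Proof of Theorem~\ref{thm:gas}}\label{sec:gas}

\begin{proof}[Proof of Theorem~\ref{thm:gas}]
We take $C_\delta$ from \eqref{eq:poincare}.

We first treat a finite lattice gas. Let $V$ be a finite set with activities $\lambda_v>0$ and symmetric pair weights $b_{uv}\in[0,1]$.
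A set $S\subseteq V$ has weight $\prod_{v\in S}\lambda_v\prod_{\{u,v\}\subseteq S}b_{uv}$.
We encode this system as a hard-core model on a larger graph $G^+$.

Give each $v$ a random mark $\xi\in\{0,1\}^{V-v}$ with independent coordinates, where $\xi_u=1$ with probability $\sqrt{1-b_{uv}}$.
The vertices of $G^+$ are the pairs $(v,\xi)$ for which $\xi$ has positive probability, and the activity of $(v,\xi)$ is $\lambda_v$ times that probability.
Two distinct vertices $(u,\xi)$ and $(v,\xi')$ are adjacent if $u=v$, or if $u\ne v$ and $\xi_v=\xi'_u=1$.

Summing over marks shows that the independent sets of $G^+$ that project to $S$ have size $|S|$ and total weight equal to the weight of $S$.
So the two systems have the same partition function along the ray $t\lambda$.
A function of $S$ also has the same variance and the same Dirichlet form in both.
By \eqref{eq:poincare}, if this partition function has no zero in $[-(1+\delta)\ee^{-2},0]$, then
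\begin{equation}\label{eq:finite-gas}
  \Var f(S)\le C_\delta\,\E\sum_{v\in S}\bigl(f(S)-f(S-v)\bigr)^2 .
\end{equation}

For the general case, we may assume $\bar m\defeq m(\mathbb X)>0$.
Let $Y_1,Y_2,\dots$ be independent with law $m/\bar m$.
Consider the lattice gas on $\{1,\dots,N\}$ with activities $\bar m/N$ and pair weights $b(Y_i,Y_j)$.
For every $k$ and every bounded symmetric measurable $F$ on $\mathbb X^k$, the strong law for $U$-statistics~\cite{Hoe61} gives, almost surely,
\[
  \Bigl(\frac{\bar m}N\Bigr)^k\sum_{i_1<\dots<i_k\le N}F(Y_{i_1},\dots,Y_{i_k})\longrightarrow\frac1{k!}\int F\,\mathrm dm^{\otimes k}.
\]
The left side is at most $\|F\|_\infty\bar m^k/k!$ in absolute value.
By dominated convergence in $k$, the partition functions of these lattice gases converge to \eqref{eq:gas}, uniformly on compact sets.
They are therefore nonzero on $[-(1+\delta)\ee^{-2},0]$ for all large $N$, and \eqref{eq:finite-gas} applies to $S\mapsto f(\{Y_i:i\in S\})$.

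The same argument shows that the mean, the second moment, and the Dirichlet form of this function converge to those of $f(\Gamma)$.
For the Dirichlet form, the bound on the $k$th term acquires only a factor of $k$.
Letting $N\to\infty$ in \eqref{eq:finite-gas} proves the theorem.
\end{proof}

\end{document}
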